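\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Twist-3 generalized parton distributions of sea quarks at arbitrary skewness from two-pion exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive all sixteen twist-3 generalized parton distributions (GPDs) of the sea quarks in the pion cloud of the proton at arbitrary skewness $\xi$, in both the DGLAP and ERBL regions. The result is written in terms of pion double distributions and holds for any covariant two-pion exchange. Four GPDs vanish identically, two more are fixed by twist-2 chiral-odd GPDs, and polynomiality is exact. For the meson-baryon fluctuation model, extended to a spin-3/2 $\Delta$, we give every ingredient in closed form and prove continuity at $x=\pm\xi$. At $\xi=0$, the GPD $\wt E_{2T}$ obeys the Wandzura--Wilczek relation exactly, whatever the quark-gluon structure of the pion. The twist-2, twist-3 and canonical orbital angular momenta of the cloud are therefore equal. Under the standard assumptions of analyticity and unitarity, the same formulas give the two-pion cut of every Mellin moment in QCD. Corrections to this Wandzura--Wilczek relation then fall at least as fast as $e^{-3m_\pi b_T}$ at large impact parameter $b_T$.
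\end{abstract}

\maketitle

\section{Introduction}

How quarks, antiquarks and gluons build up the nucleon is a central question of quantum chromodynamics (QCD). Generalized parton distributions (GPDs)~\cite{Muller,Ji,Radyushkin,Diehl} address it through hard exclusive reactions such as deeply virtual Compton scattering (DVCS). They depend on a momentum fraction $x$, the skewness $\xi$ and the squared momentum transfer $t$. Their moments give the angular momentum of the partons, and their Fourier transforms at $\xi=0$ locate the partons in the transverse plane.

Twist-3 GPDs enter the DVCS amplitude at order $1/Q$, where gauge invariance requires them~\cite{Anikin,PPSS,BM}. One of them measures the kinetic orbital angular momentum (OAM) of quarks~\cite{PPSS,KP}. They contain a Wandzura--Wilczek (WW) part, fixed by twist-2 GPDs, and a genuine part due to quark-gluon correlations. Such correlations also distinguish the kinetic from the canonical OAM~\cite{HY,Rajan}. DVCS takes place at $\xi\neq0$ and involves all $x$, so one needs these functions in the DGLAP region $|x|>|\xi|$ as well as in the ERBL region $|x|<|\xi|$.

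Twist-3 GPDs have been studied in quark-target and diquark models~\cite{Aslan,AB}, in basis light-front quantization~\cite{BLFQ}, on the lattice~\cite{Lattice}, and for mesons at nonzero skewness~\cite{Meson}. For sea quarks, the calculations known to us are restricted to $\xi=0$~\cite{Spectator,LL}. The closest one is by Luan and Lu~\cite{LL}. They computed the eight GPDs that survive at $\xi=0$ in a light-cone meson-baryon fluctuation model, with spin-1/2 wave functions for both the neutron and the $\Delta$. They found $\wt E_2=H'_{2T}=0$ and observed numerically that the twist-2 and twist-3 OAM nearly agree. At twist 2, much more is known about the pion cloud. There are convolution formulas at nonzero skewness~\cite{PB,Gao} and chiral expansions of the moments~\cite{DMS}. The two-pion cut has been used to describe the periphery of the nucleon~\cite{SW}, including its angular momentum~\cite{GW}.

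In this paper, we obtain the complete twist-3 structure of two-pion exchange at arbitrary $x$, $\xi$ and $t$. The main result, Eqs.~(\ref{r1})--(\ref{r7}), assumes no model for the pion or for its coupling to the nucleon. It implies exact relations among the GPDs, which explain the two zeros found in Ref.~\cite{LL} and turn the numerical agreement of the OAM into an identity. We then evaluate it for the model of Ref.~\cite{LL} and apply it to the two-pion cut in QCD. Our tools are double distributions (DDs)~\cite{Muller,Radyushkin,PW} and their standard derivation from Feynman parameters~\cite{TM,HM}.

Section~\ref{sec2} fixes the definitions. In Sec.~\ref{sec3}, we derive the sixteen GPDs and give their ingredients in the meson-baryon model. Section~\ref{sec4} discusses the exact relations, the forward limit and the consequences for QCD. We conclude in Sec.~\ref{sec5}. The loop integrals and the proof of continuity are in the Appendices.

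\section{Twist-3 generalized parton distributions}\label{sec2}

Let $P=(p+p')/2$, $\Delta=p'-p$ and $t=\Delta^2$, and let $M$ be the proton mass. We choose $\bm P_T=0$ and a light-like vector $n$ with $n\cdot a=a^+/P^+$, so that $n\cdot\Delta=-2\xi$. The quark correlator is
\begin{equation}
\cF^{[\Gamma]}(x,\xi,t)=\int\frac{d\lambda}{2\pi}\,e^{i\lambda x}\,
\langle p'|\bar\psi(-\tfrac{\lambda}{2}n)\,\Gamma\,\psi(\tfrac{\lambda}{2}n)|p\rangle ,
\end{equation}
with a straight Wilson line understood. It equals $2P^+F^{[\Gamma]}$ in the notation of Ref.~\cite{LL}. Antiquark GPDs are defined by the same formula with charge-conjugate fields. We use $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\epsilon_T^{12}=1$, $\sigma^{ni}=n_\mu\sigma^{\mu i}$, and
\begin{equation}
\br{\Gamma}=\bar u(p')\Gamma u(p),\qquad \sh=\br{\slashed n},\qquad \sS=\br{1}/M .
\end{equation}
The Gordon identity reads $\br{i\sigma^{\mu\nu}}n_\mu\Delta_\nu=2M(\sh-\sS)$. The twist-2 GPDs that we need are then defined by
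\begin{align}
\cF^{[\slashed n]}&=\sh\,(H+E)-\sS\,E,\\
M\cF^{[i\sigma^{ni}]}&=M\br{i\sigma^{ni}}H_T+\Delta^i\big(\tfrac12\sh E_T+\sS\wt H_T\big)+\br{\gamma^i}(\xi E_T-\wt E_T).
\end{align}

We take the twist-3 GPDs from the classification of Ref.~\cite{MMS}. With $i\sigma^{+-}\gamma_5=\sigma^{12}$ and $i\sigma^{12}\gamma_5=-\sigma^{+-}$, the eight chiral-odd ones are defined by
\begin{align}
\cF^{[1]}&=M[\sh(H_2+E_2)-\sS E_2], &
\cF^{[\gamma_5]}&=M\br{\slashed n\gamma_5}\wt H_2+\br{\gamma_5}\wt E_2,\nonumber\\
\cF^{[i\sigma^{+-}]}&=-M[\sh(H_2'+E_2')-\sS E_2'], &
\cF^{[\sigma^{12}]}&=M\br{\slashed n\gamma_5}\wt H_2'+\br{\gamma_5}\wt E_2',\label{defodd}
\end{align}
and the eight chiral-even ones by
\begin{align}
\cF^{[\gamma^i]}&=M\br{i\sigma^{ni}}H_{2T}+\Delta^i\big(\tfrac12\sh E_{2T}+\sS\wt H_{2T}\big)+\br{\gamma^i}(\xi E_{2T}-\wt E_{2T}),\nonumber\\
\cF^{[\gamma^i\gamma_5]}&=i\epsilon_T^{ij}\Big[M\br{i\sigma^{nj}}H'_{2T}+\Delta^j\big(\tfrac12\sh E'_{2T}+\sS\wt H'_{2T}\big)+\br{\gamma^j}(\xi E'_{2T}-\wt E'_{2T})\Big].\label{defeven}
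\end{align}
Sum rules are usually stated in the basis of Ref.~\cite{KP}. When $H_{2T}=0$, that basis is given by
\begin{equation}
G_1=2\wt H_{2T},\qquad H+E+G_2=\xi E_{2T}-\wt E_{2T},\qquad G_3=\tfrac12E_{2T},\qquad G_4=0 .\label{Gbasis}
\end{equation}

We also need the spinor identity
\begin{equation}
-i\epsilon_T^{ij}\br{\gamma^i}\Delta^j=\tfrac t2\br{\slashed n\gamma_5}+2\xi M\br{\gamma_5}.\label{spinor}
\end{equation}
To derive it, let $\Gamma_3$ be the antisymmetrized product of $\slashed p'$, $\slashed n$ and $\slashed p$. Then
\[
\slashed p'\slashed n\slashed p=\Gamma_3+(n\cdot p')\slashed p+(n\cdot p)\slashed p'-(p\cdot p')\slashed n .
\]
The Dirac equation shows that $-\br{\Gamma_3\gamma_5}$ is the right side of Eq.~(\ref{spinor}). On the other hand, $\Gamma_3=-i\sigma^{+-}\slashed\Delta_T$, which gives $\Gamma_3\gamma_5=i\epsilon_T^{ij}\gamma^i\Delta^j$.

\section{Twist-3 GPDs of sea quarks in the double distribution representation}\label{sec3}

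In a pion-cloud model, the proton emits a pion of momentum $\ell_-=\ell-\Delta/2$. The operator acts on this pion, which is reabsorbed with momentum $\ell_+=\ell+\Delta/2$. We call two-pion exchange any contribution of the form
\begin{equation}
\langle p'|\bar\psi\Gamma\psi|p\rangle=\int\frac{d^4\ell}{(2\pi)^4}\,T(\ell)\,\mathcal M^{[\Gamma]}(\ell),\qquad
T=\br{T_1+T_2\slashed\ell}.\label{twopi}
\end{equation}
Here $\mathcal M^{[\Gamma]}$ is the pion matrix element of the same operator, with its invariant functions taken on shell. The Lorentz scalars $T_{1,2}$ include the pion propagators. They are arbitrary, except that time reversal makes them even in $\ell\cdot\Delta$. We treat one channel at a time, and different channels add.

The pion matrix element is built from $\ell$, $\Delta$ and $\lambda n$. We write
\[
\mathcal M^{[\Gamma]}=\int d\beta\,d\alpha\,e^{-i\lambda(\beta\,n\cdot\ell+\alpha\xi)}\,m^{[\Gamma]} .
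\]
Lorentz invariance and parity allow only
\begin{align}
m^{[1]}&=Ms,\qquad m^{[\gamma_5]}=m^{[\slashed n\gamma_5]}=0,\qquad
m^{[\gamma^\mu]}=2\ell^\mu f-\Delta^\mu g+n^\mu(\text{twist 4}),\nonumber\\
m^{[\gamma^i\gamma_5]}&=i\epsilon_T^{ij}\;i\lambda\,\big[(n\cdot\ell)\Delta^j+2\xi\ell^j\big]\,a,\nonumber\\
m^{[i\sigma^{\mu\nu}]}&=\frac{1}{M}\,\ell^{[\mu}\Delta^{\nu]}\,b+i\lambda M\,n^{[\mu}\big(2\ell^{\nu]}c-\Delta^{\nu]}d\big),\label{pion}
\end{align}
where $A^{[\mu}B^{\nu]}=A^\mu B^\nu-A^\nu B^\mu$. The axial structure is the transverse part of $\epsilon^{\mu\nu\rho\sigma}n_\nu\ell_\rho\Delta_\sigma$. The DDs $s,f,g,a,b,c,d$ are functions of $(\beta,\alpha,t)$ supported in $|\beta|+|\alpha|\le1$. By hermiticity and time reversal, $g$ and $c$ are odd in $\alpha$ and the others are even. They encode the two twist-2 and four twist-3 GPDs of the pion~\cite{MMSG}, including all quark-gluon effects.

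The nucleon enters only through
\[
\mathcal T(w)=\int\frac{d^4\ell}{(2\pi)^4}\,e^{-i\ell\cdot w}\,T(\ell).
\]
Since $\br{\slashed P}=M\br1$ and $\br{\slashed\Delta}=0$, this function contains only the structures $\br1$ and $\br{\slashed w}$. Their coefficients depend on $P\cdot w$, $\Delta\cdot w$ and $w^2$. We write them in DD form,
\begin{equation}
\mathcal T(w)=\int dy\,d\eta\;e^{-i\ell_0\cdot w}\Big[\sS\Big(U+\frac{w^2}{4}\dot U\Big)-\frac i2\br{\slashed w}\Big(V+\frac{w^2}{4}\dot V\Big)\Big]+o(w^2),
\qquad \ell_0=yP-\frac{\eta}{2}\Delta .\label{kernels}
\end{equation}
The four kernels depend on $(y,\eta,t)$ and are even in $\eta$. We assume that this expansion exists, with support in $|y|+|\eta|\le1$. For the model below, this is shown in Appendix~\ref{appA}. For the two-pion cut, only Taylor coefficients in $w$ are needed and no such assumption is made.

Let $\langle\cdots\rangle$ denote integration over those of $y,\eta,\beta,\alpha$ on which the argument depends. For a weight $\phi$, define
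\begin{gather}
X=\beta(y+\xi\eta)+\xi\alpha,\nonumber\\
\cU[\phi]=\langle U\phi\,\delta(x-X)\rangle,\qquad
\cV[\phi]=\langle V\phi\,\delta(x-X)\rangle,\qquad
\cW[\phi]=-\tfrac12\,\partial_x\cV[\beta\phi],\label{func}
\end{gather}
and $\cS[\phi]=\sS\,\cU[\phi]+\sh\,\cW[\phi]$. A dot on these functionals means that $U,V$ are replaced by $\dot U,\dot V$. They vanish for $|x|>1$ and cover the DGLAP and ERBL regions alike. At fixed $Y=y+\xi\eta$, the pion is probed at momentum fraction $x/Y$ and skewness $\xi/Y$.

We now insert Eq.~(\ref{pion}) into Eq.~(\ref{twopi}). A term without $\ell^\mu$ gives $\mathcal T(w)$ at $w=\beta\lambda n$, and a factor $\ell^\mu$ gives $i\,\partial\mathcal T/\partial w_\mu$ at the same point. The total phase is $e^{-i\lambda X}$, so the Fourier transform turns $i\lambda$ into $\partial_x$. Equation~(\ref{kernels}) thus yields the rules
\begin{equation}
\phi\;\to\;\cS[\phi],\qquad
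\ell^\mu\phi\;\to\;\cS[\ell_0^\mu\phi]+\tfrac12\br{\gamma^\mu}\cV[\phi]+\tfrac12n^\mu\partial_x\dot\cS[\beta\phi],\qquad
i\lambda\;\to\;\partial_x .\label{rules}
\end{equation}
Introduce the weights
\begin{equation}
v=\eta f+g,\qquad v_+=2yf+2\xi v,\qquad \chi=2(y+\xi\eta)c+2\xi d .
\end{equation}
We use $\ell_0^i=-\eta\Delta^i/2$, $n\cdot\ell_0=y+\xi\eta$ and $P\cdot\ell_0=yP^2$, where $P^2=M^2-t/4$. The $+-$ component of an antisymmetric tensor is its contraction with $n_\mu P_\nu$. The rules give $\cF^{[1]}=M\cS[s]$, $\cF^{[\gamma_5]}=0$, and
\begin{align}
\cF^{[\slashed n]}&=\cS[v_+]+\sh\cV[f], &
\cF^{[\gamma^i]}&=-\Delta^i\cS[v]+\br{\gamma^i}\cV[f],\nonumber\\
M\cF^{[i\sigma^{ni}]}&=\mathcal R^i[b], &
\cF^{[\gamma^i\gamma_5]}&=i\epsilon_T^{ij}\,\partial_x\mathcal R^j[a],
\end{align}
where $\mathcal R^i[\phi]=\Delta^i\cS[y\phi]+\big(\tfrac12\Delta^i\sh+\xi\br{\gamma^i}\big)\cV[\phi]$. The remaining components are
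\begin{align}
\cF^{[\sigma^{12}]}&=-\frac{i}{2M}\epsilon_T^{ij}\br{\gamma^i}\Delta^j\,\cV[b],\nonumber\\
\frac{1}{M}\cF^{[i\sigma^{+-}]}&=\frac{\xi}{M^2}\big(2P^2\cS[yb]+\partial_x\dot\cS[\beta b]\big)+\xi\,\sS\,\cV[b]-\partial_x\big(\cS[\chi]+\sh\cV[c]\big).
\end{align}

Comparing with the definitions, we find $\wt H=\wt E=H_T=0$ at twist 2, together with
\begin{gather}
H+E=\cW[v_+]+\cV[f],\qquad E=-\cU[v_+],\nonumber\\
E_T=2\cW[yb]+\cV[b],\qquad \wt H_T=\cU[yb],\qquad \wt E_T=2\xi\,\cW[yb].\label{tw2}
\end{gather}
The first line is the DD form of the known convolution~\cite{PB,Gao}. With the help of Eq.~(\ref{spinor}), the eight chiral-odd twist-3 GPDs are
\begin{align}
H_2&=\cU[s]+\cW[s],\qquad E_2=-\cU[s],\qquad \wt H_2=\wt E_2=0,\label{r1}\\
\wt H_2'&=\frac{t}{4M^2}\,\cV[b],\qquad \wt E_2'=\xi\,\cV[b],\label{r2}\\
E_2'&=\frac{\xi}{M^2}\big(2P^2\cU[yb]+\partial_x\dot\cU[\beta b]\big)+\xi\cV[b]-\partial_x\cU[\chi],\label{r3}\\
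H_2'+E_2'&=-\frac{\xi}{M^2}\big(2P^2\cW[yb]+\partial_x\dot\cW[\beta b]\big)+\partial_x\big(\cW[\chi]+\cV[c]\big).\label{r4}
\end{align}
The eight chiral-even ones are
\begin{align}
H_{2T}&=H'_{2T}=0,\label{r5}\\
E_{2T}&=-2\cW[v],\qquad \wt H_{2T}=-\cU[v],\qquad \wt E_{2T}=-\cV[f]-2\xi\,\cW[v],\label{r6}\\
E'_{2T}&=\partial_x\big(2\cW[ya]+\cV[a]\big),\qquad \wt H'_{2T}=\partial_x\cU[ya],\qquad \wt E'_{2T}=2\xi\,\partial_x\cW[ya].\label{r7}
\end{align}

To make these formulas explicit, we turn to the meson-baryon fluctuation model~\cite{BrodskyMa,LL22,LL}. Its covariant form is
\begin{equation}
T(\ell)=\frac{ig_1^2\,\br{\tau_1+\tau_2\slashed\ell}}{[(P-\ell)^2-M_B^2]\,(\Lambda_\pi^2-\ell_-^2)^{N_1}(\Lambda_\pi^2-\ell_+^2)^{N_2}},\label{Tmodel}
\end{equation}
with Feynman prescriptions understood and $M<M_B+\Lambda_\pi$. For constant $\tau_{1,2}$, Appendix~\ref{appA} gives
\begin{equation}
(U,\dot U)=M(\tau_1+yM\tau_2)\,(\rho_0,\rho_1),\qquad (V,\dot V)=-\tau_2\,(\rho_1,\rho_2).\label{UV}
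\end{equation}
The functions $\rho_j$ are supported in $y\ge0$, $y+|\eta|\le1$, where
\begin{gather}
\rho_j=\frac{g_1^2}{32\pi^2}\,\frac{x_1^{N_1-1}x_2^{N_2-1}}{\Gamma(N_1)\Gamma(N_2)}\,\frac{\Gamma(N-1-j)}{D^{N-1-j}},\qquad
x_{1,2}=\frac{1-y\mp\eta}{2},\qquad N=N_1+N_2,\nonumber\\
D=L^2(y)-t\,x_1x_2,\qquad L^2(y)=yM_B^2+(1-y)\Lambda_\pi^2-y(1-y)M^2 .\label{rho}
\end{gather}
The spin-1/2 baryon with the dipole vertex of Ref.~\cite{LL} corresponds to
\begin{equation}
\tau_1=M-M_B,\qquad \tau_2=-1,\qquad N_1=N_2=2 .
\end{equation}
For a spin-3/2 baryon with a $p$-wave coupling, the Rarita--Schwinger spin sum gives instead
\begin{gather}
\tau_1=(M_B+M)\Omega+(M_B-M)\Xi,\qquad \tau_2=\Xi-\Omega,\nonumber\\
\Omega=\omega_+\omega_--M^2+\frac t2,\qquad \Xi=\frac{(M+\omega_+)(M+\omega_-)}{3},\qquad
\omega_\pm=\frac{M^2+M_B^2-\ell_\pm^2}{2M_B}.\label{Delta}
\end{gather}
Equation~(\ref{UV}) still applies if $\ell_-^2$ and $\ell_+^2$ are read as $\Lambda_\pi^2-\hat L_1$ and $\Lambda_\pi^2-\hat L_2$, where $\hat L_k$ lowers $N_k$ by one in $\rho_j$. In this case we take $N_1=N_2\ge3$, so that all kernels are finite.

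The pion of Ref.~\cite{LL} is a pair of quarks of mass $m$ with a dipole vertex. Let $\sigma_j(\beta,\alpha)$ be $\rho_j$ with $N_1=N_2=2$ and
\[
(y,\eta,M,M_B,\Lambda_\pi,g_1)\to(\beta,\alpha,m_\pi,m,\Lambda_{\bar q},g_2),
\]
and assume $m_\pi<m+\Lambda_{\bar q}$. The covariant triangle diagram gives
\begin{gather}
s=\frac{4m}{M}\Big[\Big(m_\pi^2-\frac t2\Big)\sigma_0+\delta(\beta)\sigma_1\Big],\qquad
f=2\big[(1-\beta)m_\pi^2\sigma_0-\partial_\beta\sigma_1\big],\nonumber\\
g=2\big[\alpha m_\pi^2\sigma_0+\partial_\alpha\sigma_1+\alpha\,\delta(\beta)\sigma_1\big],\qquad
a=2\sigma_1,\qquad b=4mM\sigma_0,\qquad c=d=0 .\label{pionDD}
\end{gather}
The derivatives are taken inside the support, and $\delta(\beta)$ has unit weight. Equations~(\ref{r1})--(\ref{pionDD}) determine all sixteen GPDs of $\bar d$ from the $\pi^+n$ channel and of $\bar u$ from the $\pi^-\Delta^{++}$ channel. The spin-1/2 version has no parameters beyond those of Ref.~\cite{LL}. The spin-3/2 version requires a new fit of $g_1$ and $\Lambda_\pi$.

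\section{Results and discussion}\label{sec4}

\subsection{Results for twist-3 GPDs of sea quarks}

Equations~(\ref{tw2})--(\ref{r7}) imply six relations that hold at all $x$, $\xi$ and $t$:
\begin{equation}
\wt H_2=\wt E_2=H_{2T}=H'_{2T}=0,\qquad
\wt E_2'=\xi E_T-\wt E_T,\qquad 4M^2\xi\,\wt H_2'=t\,\wt E_2' .\label{six}
\end{equation}
The two zeros of Ref.~\cite{LL} are therefore properties of two-pion exchange in general.

At $\xi=0$ we have $X=\beta y$, so $\cW[2y\phi]=-\partial_x(x\cV[\phi])$. It follows that $H+E=-x\partial_x\cV[f]$ and $E_T=-x\partial_x\cV[b]$. For $x>0$ this gives
\begin{equation}
\wt E_{2T}(x,0,t)=-\int_x^1\frac{dx'}{x'}\,(H+E)(x',0,t),\qquad
\wt H_2'(x,0,t)=\frac{t}{4M^2}\int_x^1\frac{dx'}{x'}\,E_T(x',0,t).\label{WW}
\end{equation}
For $x<0$ the upper limit is $-1$. The first equation is the WW relation~\cite{HY,Rajan} with $\wt H=0$. We have not neglected quark-gluon correlations in deriving it. Equations~(\ref{six}) and (\ref{WW}) are linear and independent of the channel, so they hold for any sum of channels.

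The Mellin moments follow from
\begin{equation}
\int dx\,x^r\,\cU[\phi]=\langle X^rU\phi\rangle,\qquad
\int dx\,x^r\,\cV[\phi]=\langle X^rV\phi\rangle,\qquad
\int dx\,x^r\,\cW[\phi]=\frac r2\langle X^{r-1}\beta V\phi\rangle .\label{mom}
\end{equation}
Every moment is thus a polynomial in $\xi$ of degree at most $r+1$. Moreover, $X$ is unchanged when $\xi$, $\eta$ and $\alpha$ all change sign. Hence $H_2$, $E_2$, $\wt H_2'$, $\wt E_{2T}$, $E'_{2T}$ and $\wt H'_{2T}$ are even in $\xi$, and the other six nonzero GPDs are odd, as required~\cite{MMS}.

In the basis of Eq.~(\ref{Gbasis}), we have $G_1=-2\cU[v]$, $G_2=-\cW[v_+]$ and $G_3=-\cW[v]$. Dropping the terms that are odd in $\eta$ or $\alpha$, we obtain $\int dx\,G_k=0$, $\int dx\,xG_3=0$, and
\begin{align}
\int dx\,xG_1&=-2\xi\langle(\beta\eta+\alpha)Uv\rangle=\frac12\,\partial_\xi\!\int dx\,xE,\nonumber\\
\int dx\,xG_2&=-\langle\beta yVf\rangle=-\frac12\int dx\,x(H+E).\label{sumrules}
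\end{align}
These are the vector sum rules of Ref.~\cite{KP}, at all $\xi$ and $t$. Let $F_2=-2\langle yU\rangle\langle f\rangle$ and $G_M=\langle V\rangle\langle f\rangle$ be the Pauli and magnetic form factors of the channel. The axial moments are
\begin{equation}
\int dx\,x\,\{\wt H'_{2T},\,E'_{2T},\,\wt E'_{2T}\}=\frac{\langle a\rangle}{\langle f\rangle}\,\{\tfrac12F_2,\,-G_M,\,0\}.
\end{equation}
They agree with the axial sum rules of Ref.~\cite{KP} when $\langle a\rangle=\langle f\rangle/2$. This is an equation-of-motion constraint on the pion for massless quarks, which the dipole model does not impose.

The restriction to $\xi=0$ in Eq.~(\ref{WW}) matters. Equation~(\ref{mom}) gives
\begin{equation}
\int dx\,x^2\Big[G_2+\frac23(H+E)\Big]=\frac{\xi^2}{3}(1+\delta_\pi)\,G_M,\qquad
1+\delta_\pi=\frac{2\langle\alpha^2f-\alpha\beta g\rangle}{\langle f\rangle}.
\end{equation}
The WW value of this moment~\cite{KP} corresponds to $\delta_\pi=0$. Its violation is therefore of order $\xi^2$ and is fixed by a single ratio of pion form factors.

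Twist-3 GPDs are often discontinuous at $x=\pm\xi$, so that only certain combinations have finite Compton integrals~\cite{Aslan}. This does not happen in the model of Eqs.~(\ref{Tmodel})--(\ref{pionDD}). For $\xi\ne0$ and $t\le0$, all sixteen GPDs are H\"older continuous in $x$ with any exponent below one (Appendix~\ref{appC}). Each of them has a finite convolution with $1/(x\pm\xi\mp i0)$.

To compare with Ref.~\cite{LL}, we set $\xi=0$ and denote integration over $\eta$ or $\alpha$ by a bar. The twist-2 splitting functions are
\begin{equation}
\mathcal H(y)=y\,(2\bar U-\partial_y\bar V),\qquad \mathcal E(y)=-2y\bar U .\label{split}
\end{equation}
In the model, for $x>0$ and $z=x/y$, our result becomes
\begin{align}
\{H_2,E_2\}&=\int_x^1\frac{dy}{2y^2}\,\{\mathcal H,\mathcal E\}\,\bar s(z), &
\{E'_{2T},\wt H'_{2T}\}&=\int_x^1\frac{dy}{y^2}\,\{\mathcal H+\mathcal E,-\tfrac12\mathcal E\}\,\partial_z\bar a(z),\nonumber\\
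\wt E_{2T}&=-\int_x^1\frac{dy}{y}\,\bar V\bar f(z), &
\wt H_2'&=\frac{t}{4M^2}\int_x^1\frac{dy}{y}\,\bar V\,\bar b(z).\label{zero}
\end{align}
Appendix~\ref{appB} shows that $\mathcal H$, $\mathcal E$, $\bar V$ and $\bar f$ equal the overlaps of the light-cone wave functions of Ref.~\cite{LL}. We reproduce the $\wt E_{2T}$ of that work exactly, and its $\wt H_2'$ up to the overall sign. The other four GPDs have the same convolution structure but different values. Reference~\cite{LL} puts the struck quark on shell, which changes $\bar s$ and $\bar a$. It also has the opposite sign of $\mathcal E$ in these formulas. Our sign is the one for which the $\pi^+n$ channel gives a positive anomalous magnetic moment.

\subsection{Forward limit}

Since $\wt H=0$, the twist-2 sum rule~\cite{Ji} for the OAM is $L=\frac12\int dx\,x(H+E)$. The twist-3 sum rule~\cite{PPSS,KP} is $L=-\int dx\,xG_2$. By Eq.~(\ref{sumrules}), the two are identical. For a spin-1/2 baryon both equal
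\begin{equation}
L^{\bar q}=\langle\beta f\rangle\,\frac{g_1^2}{96\pi^2}\int_0^1dy\,\frac{y(1-y)^3}{[L^2(y)]^2},\label{L}
\end{equation}
where $\langle\beta f\rangle$ is the momentum fraction of the antiquark in the pion. The small difference between the values $0.024$ and $0.025$ quoted for $\bar u$ in Ref.~\cite{LL} is thus not a property of the model.

The two integrands are also related at each $x$. Equations~(\ref{Gbasis}) and (\ref{WW}) give
\begin{equation}
G_2=-\partial_x(x\wt E_{2T}),\qquad -xG_2-\frac x2(H+E)=\frac12\,\partial_x\big(x^2\wt E_{2T}\big).
\end{equation}
In the model, $x\wt E_{2T}$ vanishes at $x=0$ and $x=1$. The twist-3 integrand must therefore change sign, as was found numerically in Ref.~\cite{LL}.

The canonical OAM has the same value, even if the pion contains gluons. Its difference from the kinetic OAM is~\cite{HY}
\[
L-L_{\rm can}=\mathrm{P}\!\!\int dx_1\,dx_2\,\frac{\Phi_F(x_1,x_2)}{x_1-x_2}.
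\]
Here $\Phi_F$ multiplies $\epsilon_T^{ij}\Delta^j\br{\slashed n\gamma_5}$ in the $\xi=0$ matrix element of the light-ray operator $O^\mu=\bar\psi\slashed n\,g_sn_\nu F^{\nu\mu}\psi$, with $\mu=i$. The pion matrix element of $O^\mu$ has the form $O_1\ell^\mu+O_2\Delta^\mu+O_3n^\mu$, where the $O_k$ are entire functions of $n\cdot\ell$ at fixed field positions. At $\xi=0$, the condition $n_\mu O^\mu=0$ forces $O_1=0$. The transverse part is then proportional to $\Delta^i$. By Eq.~(\ref{kernels}), the nucleon matrix element contains only $\Delta^i\sh$ and $\Delta^i\sS$. Their helicity-conserving parts do not depend on the helicity, whereas the structure that defines $\Phi_F$ does. Hence
\begin{equation}
\Phi_F=0,\qquad L_{\rm can}=L\label{can}
\end{equation}
for any two-pion exchange.

For the twist-3 parton distributions, Eqs.~(\ref{r2}) and (\ref{r5}) give $h_L=g_T=0$. In the model, $e(x)=H_2(x,0,0)$ is
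\begin{equation}
e(x)=\frac{2mm_\pi^2}{M}\int_x^1\frac{dy}{y^2}\,\mathcal H(y)\,\bar\sigma_0\Big(\frac xy\Big)
+\frac{2m}{M}\Big[2\bar\sigma_1(0)\langle U\rangle-m_\pi^2\bar V(0)\langle\sigma_0\rangle\Big]\delta(x).
\end{equation}
The $\delta(x)$ term comes from $\delta(\beta)$ in $s$ and from the edge of $V$ at $y=0$. Such terms are known from other models~\cite{AB}. The regular part grows only logarithmically at small $x$. The scalar charge is therefore finite, while it diverges for the on-shell relation $e=mf_1/(xM)$ of Ref.~\cite{LL}.

\subsection{Two-pion cut in QCD}

We now drop the cloud model and consider isospin-symmetric QCD. We make two standard assumptions of dispersion theory~\cite{FF,Mandelstam}:
\begin{itemize}
\item[(i)] The form factors of local operators are polynomially bounded and analytic in $t$, apart from the poles and cuts of $t$-channel intermediate states.
\item[(ii)] For $4m_\pi^2<t<9m_\pi^2$, their discontinuities are given by two-pion unitarity, continued below the $N\bar N$ threshold.
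\end{itemize}

The discontinuity then has exactly the form of Eq.~(\ref{twopi}). The function $T$ is the on-shell $\pi N$ amplitude times the two-pion phase space, and $\mathcal M$ contains the complex-conjugate pion form factors. For a Mellin moment, $\mathcal M$ is a polynomial in $\ell$. Only finitely many Taylor coefficients of $\mathcal T(w)$ are involved, and they take the place of the moments of the kernels. The derivation in Sec.~\ref{sec3} is an algebraic identity among these coefficients. Consequently, Eqs.~(\ref{tw2})--(\ref{six}) hold in QCD for the two-pion discontinuity of every moment, at any $\xi$. The argument leading to Eq.~(\ref{can}) likewise shows that no polynomial moment of $\Phi_F$ has a two-pion cut.

At $\xi=0$ the result is simple. Write $F_{(r)}=\int dx\,x^rF(x,0,t)$, and let $f_r=\langle\beta^rf\rangle^*$, with $s_r$ and $a_r$ defined in the same way. A given moment has definite charge parity, so a single $\pi\pi$ isospin contributes. Equation~(\ref{mom}) gives
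\[
{\rm Im}(H+E)_{(r)}=(r+1)\langle y^rV\rangle f_r,\qquad {\rm Im}\,E_{(r)}=-2\langle y^{r+1}U\rangle f_r .
\]
Eliminating the kernels from the twist-3 moments, we obtain for all $r\ge0$
\begin{align}
{\rm Im}\,\wt E_{2T(r)}&=-\frac{{\rm Im}(H+E)_{(r)}}{r+1},\qquad
{\rm Im}\,\wt H'_{2(r)}=\frac{t}{4M^2}\,\frac{{\rm Im}\,E_{T(r)}}{r+1},\nonumber\\
{\rm Im}\,\{H_2,E_2\}_{(r+1)}&=\frac{s_{r+1}}{2f_r}\,{\rm Im}\,\{H,E\}_{(r)},\nonumber\\
{\rm Im}\,\{E'_{2T},\wt H'_{2T}\}_{(r+1)}&=\frac{(r+1)a_r}{f_r}\,{\rm Im}\,\{-(H+E),\tfrac12E\}_{(r)} .\label{QCD}
\end{align}
These twist-3 spectral functions are thus fixed by twist-2 spectral functions and ratios of pion form factors.

For $b_T>0$, a form factor $F$ has the impact parameter density~\cite{SW}
\[
F(b_T)=\frac{1}{2\pi^2}\int dt\,K_0(b_T\sqrt t)\,{\rm Im}\,F(t).
\]
Parity forbids a one-pion pole in the vector operator. The first of Eqs.~(\ref{QCD}) therefore implies
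\begin{equation}
\wt E_{2T(r)}(b_T)+\frac{(H+E)_{(r)}(b_T)}{r+1}=O\big(e^{-3m_\pi b_T}\big),\qquad b_T\to\infty .\label{periphery}
\end{equation}
The individual terms do have two-pion tails. For example, take odd $r$ and the flavor sum $u+d$. The nucleon Born term follows from Eq.~(\ref{rho}) with $N_1=N_2=1$, $M_B=M$ and $\Lambda_\pi=m_\pi$. The discontinuity of $\rho_1$ is that of $-g_1^2\ln D/(32\pi^2)$, so
\begin{equation}
{\rm Im}\,\wt E_{2T(r)}\Big|_{\rm Born}=-\frac{3g_{\pi N}^2}{32\pi}\,f_r\int_0^1dy\int_{-1+y}^{1-y}d\eta\;y^r\,\theta(-D).
\end{equation}
The integral is positive for all $t>4m_\pi^2$.

For $r=1$, Eq.~(\ref{periphery}) reduces to the peripheral suppression of quark spin found by Granados and Weiss~\cite{GW}. Genuine twist-3 terms first appear at $r=2$~\cite{KP}. Since $\wt H$ has no two-pion cut, Eq.~(\ref{periphery}) shows that these terms are also absent from the two-pion tail, for every $r$.

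\section{Conclusion}\label{sec5}

We have expressed all sixteen twist-3 GPDs generated by two-pion exchange through the double distributions of the pion, at arbitrary $x$, $\xi$ and $t$. They satisfy polynomiality, the vector sum rules and the six relations of Eq.~(\ref{six}). At zero skewness, $\wt E_{2T}$ and $\wt H_2'$ are fixed by twist-2 GPDs, and the twist-2, twist-3 and canonical OAM coincide. In the meson-baryon fluctuation model all ingredients are known in closed form, for spin-1/2 and spin-3/2 baryons, and the Compton integrals are finite. In QCD, the same formulas determine the two-pion cut of the twist-3 moments.

The results have three limitations. First, the cloud model includes only the operator acting on the pion, and its ERBL values depend on the off-shell form chosen for the vertices. Second, the QCD statements rest on assumptions (i) and (ii) and concern polynomial moments. We do not claim them at fixed $x$, or for the inverse moment that defines $L-L_{\rm can}$. Third, we have made no numerical evaluation or fit. The relations in Eq.~(\ref{QCD}) can serve as long-distance constraints on lattice calculations and on parametrizations of twist-3 GPDs.

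\appendix

\section{Loop integrals}\label{appA}

We combine the denominators of Eq.~(\ref{Tmodel}) with the Feynman parameters $y,x_1,x_2$, for which $dx_1dx_2=\frac12dy\,d\eta$. The result is $(\ell-\ell_0)^2-D$. For unit numerator and spacelike $w$, the momentum integral gives
\begin{equation}
I(w)=\frac{g_1^2}{32\pi^2}\int dy\,d\eta\,\frac{x_1^{N_1-1}x_2^{N_2-1}}{\Gamma(N_1)\Gamma(N_2)}\,e^{-i\ell_0\cdot w}\int_0^\infty d\zeta\,\zeta^{N-2}e^{-\zeta D+w^2/4\zeta}.
\end{equation}
For $N\ge4$ this has the expansion
\begin{equation}
I(w)=\int dy\,d\eta\,e^{-i\ell_0\cdot w}\Big[\rho_0+\frac{w^2}{4}\rho_1+\frac{(w^2)^2}{32}\rho_2+O\big((w^2)^3\ln|w^2|\big)\Big].\label{Iexp}
\end{equation}
The remainder and its first two derivatives vanish on the light cone. Applying $\br{\tau_1+i\tau_2\slashed\partial_w}$ and using $\br{\slashed\ell_0}=yM\br1$ gives Eqs.~(\ref{kernels}) and (\ref{UV}).

Let $q=P-\ell$ be the baryon momentum, so that $\slashed q\to M-\slashed\ell$ between the spinors. For spin 1/2 the numerator is $i\gamma_5(\slashed q+M_B)i\gamma_5=\slashed q-M_B$. For spin 3/2 the spin sum is
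\[
(\slashed q+M_B)\big(-g_\perp^{\mu\nu}+\tfrac13\gamma_\perp^\mu\gamma_\perp^\nu\big),
\]
where $\perp$ means orthogonal to $q$. It is contracted with $\ell_{+\mu}\ell_{-\nu}$, or equivalently with $p'_\mu p_\nu$. At $q^2=M_B^2$ we have
\[
-p'_\perp\cdot p_\perp=\Omega,\qquad (M_B-\slashed q)\,\slashed p_\perp u(p)=(M+\omega_-)(M_B-\slashed q)\,u(p),
\]
and similarly on the left. The numerator is thus $\Omega(\slashed q+M_B)+\Xi(M_B-\slashed q)$, which gives Eq.~(\ref{Delta}). Other polynomial off-shell continuations differ by terms that cancel the baryon propagator. Such terms have $y=0$ and contribute only for $|x|\le|\xi|$.

For the pion, set $k_\pm=k\pm\Delta/2$ and now $q=\ell-k$, with $\ell^2=m_\pi^2-t/4$ and $\ell\cdot\Delta=0$. Then
\begin{equation}
\mathcal M^{[\Gamma]}=\int\frac{d^4k}{(2\pi)^4}\,
\frac{ig_2^2\,e^{-i\lambda n\cdot k}\;\mathcal N^{[\Gamma]}}{(q^2-m^2)(\Lambda_{\bar q}^2-k_-^2)^2(\Lambda_{\bar q}^2-k_+^2)^2},\qquad
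\mathcal N^{[\Gamma]}={\rm Tr}\big[(\slashed k_++m)\Gamma(\slashed k_-+m)(\slashed q+m)\big].
\end{equation}
The traces are
\begin{align}
\mathcal N^{[1]}&=4m\big[m_\pi^2-t/2-(q^2-m^2)\big],\qquad
\mathcal N^{[i\sigma^{\mu\nu}]}=4m\,\ell^{[\mu}\Delta^{\nu]},\nonumber\\
\mathcal N^{[\gamma^\mu]}&=4\big[2\ell^\mu(\ell\cdot q)-(m_\pi^2-t/2)q^\mu-\tfrac12\Delta^\mu(\Delta\cdot q)-(q^2-m^2)(\ell+k)^\mu\big].
\end{align}
The axial trace is linear in $k$ and totally antisymmetric in $k,\ell,\Delta$. At $k=n$ it equals $4i\epsilon_T^{ij}[(n\cdot\ell)\Delta^j+2\xi\ell^j]$.

By Eq.~(\ref{Iexp}), the loop integration amounts to
\[
1\to\sigma_0,\qquad k^\mu\to\big(\beta\ell-\tfrac\alpha2\Delta\big)^\mu\sigma_0+\tfrac i2\lambda n^\mu\sigma_1 .
\]
The factor $-(q^2-m^2)$ leaves a two-propagator integral, which gives $\delta(\beta)\sigma_1$ in place of $\sigma_0$. We trade $\lambda\,n\cdot\ell$ and $\lambda\,n\cdot\Delta$ for derivatives of the phase with respect to $\beta$ and $\alpha$, and integrate by parts. Since $\sigma_1=0$ on $|\alpha|=1-\beta$, this gives
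\begin{equation}
\ell\cdot q\to(1-\beta)\ell^2\sigma_0-\tfrac12\partial_\beta\sigma_1-\tfrac12\delta(\beta)\sigma_1,\qquad
\Delta\cdot q\to\tfrac12\alpha t\,\sigma_0+\partial_\alpha\sigma_1 .
\end{equation}
Collecting terms yields Eq.~(\ref{pionDD}).

\section{Overlap representation at zero skewness}\label{appB}

Take a spin-1/2 baryon. Put $\bar y=1-y$, $\mu=M_B-\bar yM$, $x_1=\bar yu$ and $\kappa=u(1-u)$. Then $D=L^2+\kappa\bar y^2\bm\Delta_T^2$, and
\begin{gather}
\bar U=-M\mu\bar\rho_0,\qquad
\bar\rho_0=\frac{g_1^2\bar y^3}{8\pi^2}\int_0^1du\,\frac{\kappa}{D^3},\qquad
\bar V=\frac{g_1^2\bar y^3}{16\pi^2}\int_0^1du\,\frac{\kappa}{D^2},\nonumber\\
\bar y\,\partial_yD=M_B^2-\bar y^2M^2-D-\kappa\bar y^2\bm\Delta_T^2 .
\end{gather}
Equation~(\ref{split}) therefore gives
\begin{equation}
\mathcal H=\frac{g_1^2\,y\bar y^2}{16\pi^2}\int_0^1du\,\frac{\kappa}{D^3}\,\big(D+2\mu^2-2\kappa\bar y^2\bm\Delta_T^2\big).
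\end{equation}
The overlaps of Ref.~\cite{LL} have the denominator $D_1=\prod_\pm[(\bm r_T\pm\bar y\bm\Delta_T/2)^2+L^2]^2$. One Feynman parameter gives
\[
\frac{1}{D_1}=6\int_0^1du\,\frac{\kappa}{(\bm r_T'^2+D)^4},\qquad \bm r_T'=\bm r_T-(u-\tfrac12)\bar y\bm\Delta_T .
\]
Performing the $\bm r_T'$ integral, we find
\begin{equation}
\{\mathcal H,\;\mathcal E,\;\bar V\}=\frac{g_1^2\bar y^2}{16\pi^3}\int\frac{d^2\bm r_T}{D_1}
\Big\{y\Big(\mu^2+\bm r_T^2-\frac{\bar y^2\bm\Delta_T^2}{4}\Big),\;2y\bar yM\mu,\;2\bar y\,\frac{(\bm r_T\times\bm\Delta_T)^2}{\bm\Delta_T^2}\Big\}.
\end{equation}
These are the overlaps of the baryonic wave functions of Ref.~\cite{LL}. (The factor $\bar y^2$ in the first entry is printed there as $\bar y$.) The same steps for the pion, with its denominator $D_2$, give
\begin{equation}
\{\bar f,\;\bar\sigma_0\}=\frac{g_2^2(1-z)^2}{16\pi^3}\int\frac{d^2\bm k_T}{D_2}\Big\{2\Big(m^2+\bm k_T^2-\frac{(1-z)^2\bm\Delta_T^2}{4}\Big),\;1-z\Big\}.
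\end{equation}
In the formulas of Ref.~\cite{LL}, shift $\bm k_T\to\bm k_T+z\bm r_T$ and drop the terms odd in $\bm k_T\times\bm\Delta_T$. The comparison stated after Eq.~(\ref{zero}) then follows. At $t=0$ we have $\bar V=g_1^2\bar y^3/(96\pi^2[L^2]^2)$, which gives Eq.~(\ref{L}).

\section{Continuity in $x$}\label{appC}

Let $\xi\ne0$ and $t\le0$. The mass conditions make $D$ positive on the closed triangles, so $\rho_j$ and $\sigma_j$ are smooth there. We remove all $x$ derivatives by means of
\[
\beta\,\partial_x\delta(x-X)=-\partial_y\delta(x-X),\qquad \xi\,\partial_x\delta(x-X)=-\partial_\alpha\delta(x-X).
\]
The first identity is used in $\cW$ and $\dot\cW$. It leaves a boundary term only at $y=0$, because $V$ and $\dot V$ vanish on $|\eta|=1-y$. The second is used for the remaining derivatives. These act only on terms containing $a$ or $b$, which vanish on $|\alpha|=1-\beta$, so no boundary term arises. Each GPD is thus a finite sum of terms $\langle\Phi\,\delta(x-X)\rangle$, where $\Phi$ is smooth on the closed domain, possibly multiplied by $\delta(y)$ or $\delta(\beta)$.

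In the terms with $\delta(\beta)$, we have $X=\xi\alpha$, and $\Phi$ vanishes at $\alpha=\pm1$. These terms are Lipschitz continuous.

In the other terms we perform the $\alpha$ integral, which sets $\alpha=(x-\beta Y)/\xi$ with $Y=y+\xi\eta$. A change of $x$ by $\varepsilon$ changes the integrand by $O(\varepsilon)$, except where $\alpha$ crosses an edge $\pm(1-\beta)$. This requires
\[
|x\mp\xi-\beta(Y\mp\xi)|\le\varepsilon .
\]
At fixed $y$ and $\beta$, the allowed interval of $\eta$ has length at most $\min\{2,\,2\varepsilon/(\beta|\xi|)\}$. Its integral over $\beta$ is $O(\varepsilon\ln(1/\varepsilon))$, and the integrand is bounded. Each GPD therefore changes by $O(\varepsilon\ln(1/\varepsilon))$, uniformly in $x$.

\end{document}
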